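\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of regularity for game values]{A short proof of the
Lipschitz and Harnack estimates for tug-of-war with noise and running payoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruosteenoja's Lipschitz estimate and Harnack
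inequality for value functions of tug-of-war with noise and running payoff.
The supremum and the infimum of a value function over a ball satisfy linear
inequalities in the center and the radius, and both estimates follow from one
explicit barrier. The proof works for every $p>2$ and every step size.
\end{abstract}
\maketitle

\section{Introduction}
Two players, Max and Minnie, compete for the control of a token in a bounded
domain $\Omega\subset\R^n$. In each round the token passes from its position
$x_j$ to a point $x_{j+1}$ of the open ball $B_\epsilon(x_j)$. This point is
chosen by Max with probability $\alpha/2$, by Minnie with probability
$\alpha/2$, and uniformly at random with probability $\beta$, where
\[
\alpha=\frac{p-2}{n+p},\qquad \beta=1-\alpha,\qquad 2<p<\infty.
\]
At the first time $\tau$ when the token is outside $\Omega$, Max collects from
Minnie the amount
\[
F(x_\tau)+\epsilon^2\sum_{j=0}^{\tau-1}f(x_j).
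\]
The \emph{final payoff} $F$ and the \emph{running payoff} $f>0$ are bounded
Borel functions.

Ruosteenoja \cite[Theorems 4.1 and 4.2]{R} proved two local estimates for the
value $u_\epsilon$ of this game, and we give a simpler proof of both. The first
one, Theorem \ref{lip} below, says that
\[
\osc(u_\epsilon,B_r(a))\leq C\frac rR
\left[\osc(u_\epsilon,B_{6R}(a))+R^2\osc(f,B_{6R}(a))\right]
\]
whenever $\epsilon\leq r\leq R$ and $B_{6R}(a)\subset\Omega$. The second one,
Theorem \ref{harnack}, is Harnack's inequality
\[
\sup_{B_r(a)}u_\epsilon\leq K\Big(\inf_{B_r(a)}u_\epsilon+r^2\sup_\Omega f\Big)
\]
for $u_\epsilon\geq0$ and $B_{30r}(a)\subset\Omega$. Our constants are explicit
and depend only on $\alpha$. The statements in \cite{R} are printed without the
scaling factors $R^2$ and $r^2$, and Harnack's inequality is proved there after
normalizing $r=1$. For radii at most $1$ the estimates above imply the printed
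ones. For arbitrary radii the factors cannot be left out, see Remark
\ref{scaling}.

All that we need from the game is the \emph{dynamic programming principle}
(DPP)
\begin{equation}\label{dpp}
u_\epsilon(x)=\frac\alpha2\Big\{\sup_{B_\epsilon(x)}u_\epsilon
+\inf_{B_\epsilon(x)}u_\epsilon\Big\}
+\beta\fint_{B_\epsilon(x)}u_\epsilon\,dy+\epsilon^2f(x),\qquad x\in\Omega,
\end{equation}
a discrete form of the inhomogeneous normalized $p$-Laplace equation. The idea
is to regard $\sup_{B_t(x)}u_\epsilon$ and $\inf_{B_t(x)}u_\epsilon$ as
functions of $(x,t)$. They are a subsolution and a supersolution for one and
the same \emph{linear} operator, so we may subtract them. A barrier applied to
their difference gives the Lipschitz estimate. Applied to the infimum alone,
the same barrier shows that doubling the radius reduces the infimum at most by
a fixed factor. These two facts yield Harnack's inequality.

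The study of tug-of-war goes back to Peres, Schramm, Sheffield and Wilson
\cite{PSSW} and to Peres and Sheffield \cite{PS}, and the present rules come
from \cite{MPR}. The work closest to ours is that of Luiro, Parviainen and
Saksman \cite{LPS}, who treated $f=0$ and whose method is extended in \cite{R}.
That method combines a cancellation strategy, an exit estimate for a random walk
in a cylinder, a second game in an annulus, and an iteration which ends in a
contradiction for small $\epsilon$. The running payoff requires bounds for
expected stopping times as well. Our linear operator is the transition operator
of their cylinder walk, and Lemma \ref{linear} is an analytic substitute for
their cancellation strategy. The plan of deriving Harnack's inequality from an
oscillation estimate and a power bound for infima is also theirs. What we gain
is that the strategies, the exit and stopping time estimates and the annulus
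game are all replaced by Lemmas \ref{linear} and \ref{barrier}, and that
$\epsilon$ need not be small. Passing to extrema over balls is the device of
Armstrong and Smart \cite{AS} for the infinity Laplacian. The barrier is of
Hopf's exponential type, and the weighted supremum which replaces the iteration
is a classical tool, familiar from the theory of Krylov and Safonov \cite{KS}.

Later methods are longer, but reach equations that ours does not. For couplings
and doubling of variables, see \cite{LP,ALPR} and the recent account of Peres
and Wang \cite{PW}. A discrete Krylov--Safonov theory is developed in
\cite{ABP}, where Harnack's inequality carries an additional error term
depending on $\epsilon$.

Section \ref{sec2} contains, for completeness, a proof of the known fact that
the value exists and satisfies \eqref{dpp}. The regularity proof consists of
three lemmas in Section \ref{sec3} and the two theorems in Section \ref{sec4}.
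Section \ref{sec5} records the consequence for the PDE.

\section{Background on the game}\label{sec2}
The final payoff is given on the strip
\[
\Gamma_\epsilon:=\{x\in\R^n\setminus\Omega:\dist(x,\partial\Omega)\leq\epsilon\},
\]
and value functions are defined on
$\Omega_\epsilon:=\Omega\cup\Gamma_\epsilon$. A strategy assigns a move to each
history of positions and coin tosses in a Borel measurable way. Let
$P(x_0,S_{\rm I},S_{\rm II})$ be the expected total payoff when the token starts
at $x_0$, Max uses $S_{\rm I}$ and Minnie uses $S_{\rm II}$. If the functions
\[
u_{\rm I}:=\sup_{S_{\rm I}}\inf_{S_{\rm II}}P(\cdot,S_{\rm I},S_{\rm II})
\quad\text{and}\quad
u_{\rm II}:=\inf_{S_{\rm II}}\sup_{S_{\rm I}}P(\cdot,S_{\rm I},S_{\rm II})
\]
agree, they define the \emph{value function} $u_\epsilon$. The following lemma
is known from \cite{LPS2} and \cite[Section 2]{R}, and its proof uses standard
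arguments.

\begin{lemma}\label{value}
The value function exists. It is the only bounded Borel function on
$\Omega_\epsilon$ that equals $F$ on $\Gamma_\epsilon$ and satisfies
\eqref{dpp}.
\end{lemma}

\begin{proof}
Let $\sigma>0$ be the probability that a given round is a random move which
increases the first coordinate by more than $\epsilon/2$. Fix an integer
$J>2\diam(\Omega)/\epsilon$. Since $J$ such rounds in a row end the game,
$\mathbb E\tau\leq J\sigma^{-J}$ for all strategies.

Consider the bounded Borel functions $v$ on $\Omega_\epsilon$ with $v=F$ on
$\Gamma_\epsilon$. Define $Tv$ by the right side of \eqref{dpp} in $\Omega$ and
by $F$ on $\Gamma_\epsilon$. Extrema over open balls are semicontinuous in the
center, so $T$ preserves this class. Moreover, $T$ does not increase uniform
distances, and
\[
|T^jv-T^jw|(x)\leq(1-\sigma^j)\|v-w\|_\infty
\quad\text{if}\quad x\cdot e_1>\sup_{y\in\Omega}y\cdot e_1-j\epsilon/2.
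\]
Indeed, for $j=0$ such points lie in $\Gamma_\epsilon$. In the induction step we
use the bound for $j$ on a part of the average with weight $\sigma$, which gives
the factor $(1-\sigma)+\sigma(1-\sigma^j)=1-\sigma^{j+1}$. Thus $T^J$ is a
contraction, and $T$ has a unique fixed point $u$.

Fix $\eta>0$ and a sequence $(q_i,u(q_i))$ dense in the graph of $u$. Let Max
move from $x$ to the first $q_i\in B_\epsilon(x)$ with
$u(q_i)>\sup_{B_\epsilon(x)}u-\eta$. This strategy is Borel. Whatever Minnie
does, the DPP shows that
\[
u(x_k)+\sum_{j<k}\big(\epsilon^2f(x_j)+\eta\big),
\]
stopped at $\tau$, is a submartingale with bounded increments. Optional stopping
gives $u_{\rm I}\geq u-\eta J\sigma^{-J}$, and so $u_{\rm I}\geq u$. In the same
way $u_{\rm II}\leq u$. As $u_{\rm I}\leq u_{\rm II}$ always holds, the three
functions coincide.
\end{proof}

\section{Linear inequalities and regularity lemmas}\label{sec3}
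Throughout this section $u=u_\epsilon$ is a value function, $R\geq\epsilon$ and
$B_{6R}(a)\subset\Omega$. The variable $t$ takes values in
$\epsilon\N_0=\{0,\epsilon,2\epsilon,\dots\}$. Put
\begin{align*}
D&:=\{(x,t)\in\R^n\times\epsilon\N_0:\ |x-a|+t<6R\},\\
D'&:=\{(x,t)\in\R^n\times\epsilon\N_0:\ |x-a|+t<5R,\ t>0\}.
\end{align*}
For a bounded Borel function $w$ on $D$ and for $(x,t)\in D'$, define the linear
average
\[
Aw(x,t):=\frac\alpha2\big\{w(x,t+\epsilon)+w(x,t-\epsilon)\big\}
+\beta\fint_{B_\epsilon(0)}w(x+h,t)\,dh.
\]
We apply it to the bounded Borel functions
\[
U(x,t):=\sup_{B_t(x)}u,\qquad V(x,t):=\inf_{B_t(x)}u,
\]
with the convention $U(x,0)=V(x,0)=u(x)$.

\begin{lemma}\label{linear}
In $D'$ we have
\[
U\leq AU+\epsilon^2\sup_{B_{6R}(a)}f
\qquad\text{and}\qquad
V\geq AV+\epsilon^2\inf_{B_{6R}(a)}f.
\]
\end{lemma}

\begin{proof}
Let $(x,t)\in D'$ and $y\in B_t(x)$. The ball $B_\epsilon(y)$ is contained in
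$B_{t+\epsilon}(x)$. It contains the point $y+\frac\epsilon t(x-y)$, which lies
in $B_{t-\epsilon}(x)$ if $t>\epsilon$ and equals $x$ if $t=\epsilon$. Also,
$y+h\in B_t(x+h)$. Hence
\[
\sup_{B_\epsilon(y)}u\leq U(x,t+\epsilon),\quad
\inf_{B_\epsilon(y)}u\leq U(x,t-\epsilon),\quad
u(y+h)\leq U(x+h,t)
\]
for $|h|<\epsilon$. Insert these bounds in the DPP at $y$ and take the supremum
over $y$. This proves the first inequality, and the same argument for $-u$ and
$-f$ proves the second.
\end{proof}

Next we bound supersolutions of $A$ from below. Set
\[
\lambda:=\frac8\alpha,\qquad \kappa:=\frac1{e^{4\lambda}-1}\in(0,1),\qquad
\psi(s):=\kappa\big(e^{\lambda(4-s)}-1\big).
\]
The function $\psi$ is convex and strictly decreasing, with $\psi(0)=1$ and
$\psi(4)=0$.

\begin{lemma}\label{barrier}
Let $m\geq0$, and let $w\geq0$ be a bounded Borel function on $D$ such that
\[
w(\cdot,0)\geq m\ \text{ in }B_R(a),\qquad
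Aw-w\leq\kappa m\,\epsilon^2/R^2\ \text{ in }D'.
\]
Then $w(a,t)\geq m\psi(t/R)$ for all $t\in\epsilon\N_0$ with $t<6R$.
\end{lemma}

\begin{proof}
By translating, and dividing $x$, $t$ and $\epsilon$ by $R$, we may take $a=0$
and $R=1$. Let
\[
g(x,t):=e^{\lambda(4-t-4|x|^2)},\qquad b:=\kappa m(g-1)=m\psi(t+4|x|^2).
\]
We prove that $b\leq w$ in $D$. From $\cosh s\geq1+s^2/2$ and $e^s\geq1+s$ we
get
\begin{align*}
\frac{Ag}{g}
&=\alpha\cosh(\lambda\epsilon)
+\beta\fint_{B_\epsilon(0)}e^{-4\lambda(2x\cdot h+|h|^2)}\,dh\\
&\geq\alpha\big(1+\tfrac12\lambda^2\epsilon^2\big)+\beta(1-4\lambda\epsilon^2)
=1+32\epsilon^2.
\end{align*}
Consider a point of $D$ at which $b>w$. There $g>1$, so $|x|<1$ and $t<4$.
Moreover $t>0$, because $b(x,0)\leq m\leq w(x,0)$. Thus the point belongs to
$D'$, and at it $Ab-b\geq\kappa m\epsilon^2\geq Aw-w$. In other words,
\begin{equation}\label{sub}
b-w\leq A(b-w)\qquad\text{wherever }b>w.
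\end{equation}

Let $d(t)\in[0,m]$ be the supremum of $\max\{b-w,0\}$ over the slice of $D$ at
height $t$, with $d(t)=0$ if the slice is empty. By \eqref{sub},
\[
d(t)\leq\frac\alpha2\big\{d(t+\epsilon)+d(t-\epsilon)\big\}+\beta d(t)
\qquad\text{for all }t>0.
\]
Since $1-\beta=\alpha>0$, the sequence $d$ is convex. We saw that it vanishes
for $t=0$ and for $t\geq4$, so it vanishes identically.
\end{proof}

The first application controls the infimum. Define $\gamma>0$ by
$2^{-\gamma}=\psi(3)$.

\begin{lemma}\label{doubling}
If $u\geq0$, then
\[
\inf_{B_R(a)}u\leq2^\gamma\inf_{B_{2R}(a)}u.
\]
\end{lemma}

\begin{proof}
Since $f>0$, Lemma \ref{linear} allows us to use Lemma \ref{barrier} with $w=V$
and $m=\inf_{B_R(a)}u$. Choosing $t\in\epsilon\N_0$ in $[2R,3R)$, we obtain
$\inf_{B_{2R}(a)}u\geq V(a,t)\geq m\psi(3)$.
\end{proof}

\section{The Lipschitz and Harnack estimates}\label{sec4}
For the Lipschitz estimate we apply the barrier to the oscillation $U-V$, which
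vanishes at $t=0$.

\begin{theorem}\label{lip}
Suppose that $\epsilon\leq r\leq R$ and $B_{6R}(a)\subset\Omega$. Then every
value function $u=u_\epsilon$ satisfies
\[
\osc(u,B_r(a))\leq C\frac rR\left[\osc(u,B_{6R}(a))+R^2\osc(f,B_{6R}(a))\right]
\]
with $C=2\lambda e^{4\lambda}$.
\end{theorem}

\begin{proof}
Let $m$ be $\kappa^{-1}$ times the quantity in square brackets, and let
$w:=m-(U-V)$. Then $w\geq0$ in $D$ and $w(\cdot,0)=m$. By Lemma \ref{linear},
\[
Aw-w\leq\epsilon^2\osc(f,B_{6R}(a))\leq\kappa m\,\epsilon^2/R^2
\quad\text{in }D'.
\]
Choose $t\in\epsilon\N_0$ in $[r,2r)$. Lemma \ref{barrier} and the convexity of
$\psi$ give
\[
\osc(u,B_r(a))\leq m-w(a,t)\leq m\big(1-\psi(t/R)\big)
\leq m|\psi'(0)|\frac{2r}R=C\frac rR\,\kappa m.\qedhere
\]
\end{proof}

To prove Harnack's inequality we bound $u(z)$ by the infimum plus the
oscillation in a small ball around $z$. Lemma \ref{doubling} takes care of the
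infimum, and the oscillation is absorbed into a weighted supremum of $u$.

\begin{theorem}\label{harnack}
There is a constant $K$, depending only on $\alpha=(p-2)/(n+p)$, with the
following property. If $\epsilon,r>0$ and $B_{30r}(a)\subset\Omega$, then every
value function $u=u_\epsilon\geq0$ satisfies
\[
\sup_{B_r(a)}u\leq K\Big(\inf_{B_r(a)}u+r^2\sup_\Omega f\Big).
\]
\end{theorem}

\begin{proof}
The function $u(a+r\,\cdot)$ satisfies the DPP with step size $\epsilon/r$ and
running payoff $r^2f(a+r\,\cdot)$, so we may take $a=0$ and $r=1$. Write
$m:=\inf_{B_1(0)}u$ and $N:=\sup_\Omega f$. All terms in the DPP at $y$ are
nonnegative, and therefore
\begin{equation}\label{step}
u(z)\leq\frac2\alpha u(y)\qquad\text{if }y\in\Omega\text{ and }|z-y|<\epsilon.
\end{equation}
If $\epsilon\geq1$, we use \eqref{step} twice, passing through the origin, to get
$\sup_{B_1(0)}u\leq4\alpha^{-2}m$. From now on let $\epsilon<1$.

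Given $z\in B_2(0)$ and $\epsilon\leq\rho\leq1$, choose $k$ with
$3\leq2^k\rho<6$. Then $B_{2^k\rho}(z)\supset B_1(0)$. Since
$B_{18}(z)\subset\Omega$, Lemma \ref{doubling} applies with center $z$ and radii
$\rho,2\rho,\dots,2^{k-1}\rho$, and it yields
\begin{equation}\label{inf}
\inf_{B_\rho(z)}u\leq2^{k\gamma}m\leq(6/\rho)^\gamma m.
\end{equation}

With $C$ from Theorem \ref{lip}, put
\[
\delta:=\frac1{2^{\gamma+1}C},\qquad R(z):=\frac{2-|z|}{12},\qquad
M:=\sup_{z\in B_2(0)}R(z)^\gamma u(z).
\]
Here $M<\infty$ because $u$ is bounded. Fix $z\in B_2(0)$ and write $R=R(z)$ and
$\rho=\delta R$, so that $\rho<R<1$. In $B_{6R}(z)\subset B_2(0)$ we have
$R(\cdot)\geq R/2$, and hence $0\leq u\leq2^\gamma R^{-\gamma}M$. If
$\rho\geq\epsilon$, then \eqref{inf} and Theorem \ref{lip} give
\[
u(z)\leq\inf_{B_\rho(z)}u+\osc(u,B_\rho(z))
\leq(6/\rho)^\gamma m+C\delta\big(2^\gamma R^{-\gamma}M+N\big).
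\]
If $\rho<\epsilon$, then \eqref{step}, and \eqref{inf} for the radius
$\epsilon$, give
\[
u(z)\leq\frac2\alpha\inf_{B_\epsilon(z)}u\leq\frac2\alpha(6/\rho)^\gamma m.
\]
Multiplying by $R^\gamma$ and taking the supremum over $z$, we arrive at
\[
M\leq\frac2\alpha(6/\delta)^\gamma m+\frac M2+\frac N2.
\]
Since $R(\cdot)\geq1/12$ in $B_1(0)$, it follows that
\[
\sup_{B_1(0)}u\leq12^\gamma M\leq\frac4\alpha(72/\delta)^\gamma(m+N).\qedhere
\]
\end{proof}

\begin{remark}\label{scaling}
The factors $R^2$ and $r^2$ cannot be omitted in general. Let $2<p<n$ and
$0<s<(n-p)/(p-1)$, and put
\[
v(x):=(1+|x|^2)^{-s/2},\qquad c(x):=s(1+|x|^2)^{-s/2-1}.
\]
Then $D^2v\leq(s+1)cI$ and $\Delta v\leq(s+2-n)c$. Fix $r>1$, and define $f$ in
$\Omega=B_{30r}(0)$ by requiring that $v$ satisfy \eqref{dpp}. Since
\[
\sup_{B_\epsilon(x)}v+\inf_{B_\epsilon(x)}v
\leq\sup_{|h|<\epsilon}\big(v(x+h)+v(x-h)\big),
\]
Taylor's formula shows that
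\[
f\geq\frac{n-p-(p-1)s}{2(n+p)}\,c-O(\epsilon)>0\quad\text{in }\Omega
\]
for a small enough $\epsilon<1$. By Lemma \ref{value}, for each $L>0$ the
function $v(\cdot/L)$ is a positive value function in $B_{30rL}(0)$, with step
size $L\epsilon$ and running payoff $L^{-2}f(\cdot/L)$. Suppose that the theorems
held without the factors. Apply Theorem \ref{lip} with the radii $L$ and $rL$ and
Theorem \ref{harnack} with the radius $rL$, and let $L\to\infty$. We would get
$1-2^{-s/2}\leq C/r$ and $1\leq K(1+r^2)^{-s/2}$, both false for large $r$.

We also note that the display in \cite[Theorem 4.1]{R} has $\osc(f,B_{6r}(a))$.
We have followed the introduction and the proof in that paper, where the radius
is $6R$.
\end{remark}

\section{Relation to the PDE}\label{sec5}
Let $f>0$ be continuous in $\overline\Omega$, and let $u\in C(\overline\Omega)$
be a viscosity solution of
\begin{equation}\label{pde}
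-\frac1p|\nabla u|^{2-p}\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=f
\quad\text{in }\Omega.
\end{equation}
The estimates pass to $u$ exactly as in \cite{R}, through the following
approximation result \cite[Lemma 5.4]{R}. If $B_{2\rho}(a)\subset\Omega$, then
along a sequence $\epsilon\to0$ the value functions in $B_\rho(a)$ with final
payoff $u$ and running payoff $\frac p{2(n+p)}f$ converge uniformly to $u$. We
quote this result only for the corollary below. It plays no part in the
preceding sections.

\begin{corollary}[{\cite[Theorem 5.5]{R}}]
The solution $u$ of \eqref{pde} is locally Lipschitz continuous. If $u\geq0$ and
$B_{60r}(a)\subset\Omega$, then
\[
\sup_{B_r(a)}u\leq K\Big(\inf_{B_r(a)}u+r^2\sup_\Omega f\Big).
\]
\end{corollary}

\begin{proof}
Take $\rho=6R$ and let $\epsilon\to0$ in Theorem \ref{lip}. The estimate of that
theorem then holds for $u$ whenever $0<r\leq R$ and $B_{12R}(a)\subset\Omega$,
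which proves the first claim. If $u\geq0$, the approximating value functions are
nonnegative, and the second claim follows from Theorem \ref{harnack} on taking
$\rho=30r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's
theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial
Differential Equations 37 (2010), 381--384.

\bibitem{ABP} \'A.~Arroyo, P.~Blanc and M.~Parviainen, \emph{Local regularity
estimates for general discrete dynamic programming equations}, J. Math. Pures
Appl. 167 (2022), 225--256.

\bibitem{ALPR} \'A.~Arroyo, H.~Luiro, M.~Parviainen and E.~Ruosteenoja,
\emph{Asymptotic Lipschitz regularity for tug-of-war games with varying
probabilities}, Potential Anal. 53 (2020), 565--589.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of
solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk
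SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LP} H.~Luiro and M.~Parviainen, \emph{Regularity for nonlinear
stochastic games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018),
1435--1456.

\bibitem{LPS} H.~Luiro, M.~Parviainen and E.~Saksman, \emph{Harnack's inequality
for $p$-harmonic functions via stochastic games}, Comm. Partial Differential
Equations 38 (2013), 1985--2003.

\bibitem{LPS2} H.~Luiro, M.~Parviainen and E.~Saksman, \emph{On the existence and
uniqueness of $p$-harmonious functions}, Differential Integral Equations 27
(2014), 201--216.

\bibitem{MPR} J.~J. Manfredi, M.~Parviainen and J.~D. Rossi, \emph{On the
definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) 11 (2012), 215--241.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B. Wilson,
\emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009),
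167--210.

\bibitem{PS} Y.~Peres and S.~Sheffield, \emph{Tug-of-war with noise: a
game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

\bibitem{PW} Y.~Peres and H.~Wang, \emph{Harnack inequality for $p$-harmonic
functions: probabilistic and analytic approaches}, arXiv:2604.10142 (2026).

\bibitem{R} E.~Ruosteenoja, \emph{Local regularity results for value functions of
tug-of-war with noise and running payoff}, Adv. Calc. Var. 9 (2016), 1--17.
Statements and numbering are quoted from arXiv:1407.0889.

\end{thebibliography}

\end{document}
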